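\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Wis}{\mathrm{Wis}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Resonances of a semi-infinite disordered wire in all three Dyson classes: Wishart matrix approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the exact mean density $\rho(\Gamma)$ of $S$-matrix poles for reflection from a semi-infinite isotropic disordered wire. The result holds for $\beta=1,2,4$, for any number $N$ of modes in the wire, and for a lead with any $M\le N$ channels of arbitrary transparencies. It is an average over one Wishart matrix. At perfect coupling it reduces to the difference of the resolvents of two Laguerre ensembles. For thick wires we obtain explicit Bessel-function expressions in the orthogonal and symplectic classes, for any number of perfectly coupled channels and for one channel of any transparency. For $\beta=2$ these reduce to the $\sigma$-model results of Fyodorov, Skvortsov and Tikhonov. The derivation rests on a composition law for random reflectors and uses neither supersymmetry nor replicas.
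\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Resonance widths in disordered wires: state of the problem}

A wave sent into a random medium can be trapped there for a long time. The trapped states appear as poles $E_j-i\Gamma_j$ of the scattering matrix, and the statistics of the widths $\Gamma_j$ reflects how the wave escapes. For ergodic samples this statistics is known with and without time-reversal symmetry \cite{FS97,SFT,KO25}; see \cite{FSav} for a review. In wires it is changed by diffusion, which gives $\rho\propto\Gamma^{-3/2}$ \cite{BGS}, and by localization, which gives $\rho\propto\Gamma^{-1}$ \cite{TF,KS}.

Both laws were obtained from a single formula by Fyodorov, Skvortsov and Tikhonov (FST) \cite{FST}; see also \cite{F23}. They expressed $\rho$ through the order parameter function of the unitary $\sigma$-model, and used the zero mode of Ref.~\cite{SO} to solve the problem for a semi-infinite wire. That solution requires broken time-reversal symmetry ($\beta=2$) and infinitely many transverse modes. FST listed the removal of each restriction among their open problems.

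Later work went in two directions. The strictly one-dimensional wire, $N=1$, was treated by Fyodorov and Meibohm \cite{FM} and by Fyodorov \cite{F26a}. Kurilov and Ostrovsky \cite{KO25} found a $\sigma$-model integral representation of $\rho$ for every symmetry class and geometry, and evaluated it for metallic grains. For wires, the orthogonal and symplectic zero modes were constructed by Khalaf and Ostrovsky \cite{KO17}, who also related thick wires to the random matrix classes CI, AIII and DIII. Together with \cite{KO25} these zero modes would give multiple integrals for $\rho$ at $N=\infty$, which to our knowledge have not been evaluated. Finally, the stationary admittance distribution of an $N$-channel white-noise wire was found in \cite{F26b}, with scattering applications deferred to a sequel.

We know of no published expression for the resonance density of a multimode wire with time-reversal symmetry, or of a wire with $1<N<\infty$. The present paper supplies both.

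\subsection{Overview and structure of the paper}

We consider the isotropic (DMPK) model of a semi-infinite wire with $N$ modes, mean free path $l$ and velocity $v$. At its end, $M$ modes are joined to a lead through barriers of transparencies $T_1,\dots,T_M\in(0,1]$. The other $n=N-M$ modes are closed by a mirror. We study
\begin{equation}
\rho(\Gamma)=\Big\langle\sum_j\delta(E-E_j)\,\delta(\Gamma-\Gamma_j)\Big\rangle ,
\end{equation}
which does not depend on $E$. The normalized density used in \cite{FST} is $\Delta^2\rho/2\pi$, where $\Delta$ is the level spacing.

Let $V_N$ be the space of Hermitian $N\times N$ matrices over the reals, complex numbers or quaternions, for $\beta=1,2,4$. For $\beta=4$ we use the $2N\times2N$ complex form and count each Kramers pair once. Thus $\tr$ is half the complex trace, and $|\det|$ is the square root of the modulus of the complex determinant. Put
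\begin{equation}\label{par}
d=1+\tfrac{\beta}{2}(N-1),\qquad \Gamma_0=\frac{v}{4dl},\qquad a=\frac{\Gamma}{\Gamma_0},\qquad
\Lambda=\diag(T_c^{-1}-1).
\end{equation}
We write $\Wis_N(B)$ for the Wishart law with density proportional to $e^{-\tr B^{-1}X}$ on the positive matrices $X\in V_N$. Throughout, $\gamma$ has the law $\Wis_N(1)$. Splitting the indices into $M$ open and $n$ closed ones, we denote the Schur complement by
\begin{equation}
X^\sharp=X_{11}-X_{12}X_{22}^{-1}X_{21}=\big[(X^{-1})_{11}\big]^{-1}.
\end{equation}
Finally, for non-negative $X\in V_M$ define
\begin{equation}\label{Edef}
\cE(X)=e^{-\tr X}\sum_\sigma H_\sigma\frac{C_\sigma(X)}{|\sigma|!},\qquad
H_\sigma=\sum_{j=1}^M\sum_{k=1}^{\sigma_j}\frac1{k+\beta(M-j)/2}.
\end{equation}
The sum runs over partitions with at most $M$ parts. The $C_\sigma$ are the zonal polynomials of index $\beta$, normalized by $\sum_{|\sigma|=k}C_\sigma(X)=(\tr X)^k$. For $M=1$, $\cE(x)=E_1(x)+\ln x+C$, where $E_1$ is the exponential integral and $C$ is Euler's constant.

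\begin{theorem}\label{T1}
For $\beta=1,2,4$, all $1\le M\le N$ and all transparencies,
\begin{equation}\label{main}
\rho(\Gamma)=\frac1{4\pi}\frac{\partial^2f}{\partial\Gamma^2},\qquad
f=c_M+\sum_{c=1}^M\ln T_c+\av{\cE\big(\Lambda^{1/2}\zeta\Lambda^{1/2}\big)-\ln\det\zeta},
\end{equation}
where $\zeta=(a+\gamma)^\sharp$, and $c_M=\av{\ln\det\gamma^\sharp}$ is a constant. In particular, at perfect coupling,
\begin{equation}\label{perf}
\rho(\Gamma)=\frac1{4\pi\Gamma_0^2}\av{\tr(a+\gamma)^{-2}-\tr(a+\gamma_{22})^{-2}}.
\end{equation}
\end{theorem}

Two ingredients of the proof come from earlier work. One is the link between $\rho$ and $\av{\ln|\det S|}$ at complex energy \cite{CAF,FST,FM,KO25}. The other is the Laguerre distribution of the reflection eigenvalues of an absorbing wire \cite{BPB,BC}. By themselves they cover only $M=N$ with no barriers, since a mirror or a barrier mixes the eigenvalues of the reflection matrix with its eigenvectors. We overcome this by making the barrier random as well. For a Wishart-distributed barrier the composite problem is exactly solvable, and the average over barriers can then be undone, because it is a Laplace transform.

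Section~\ref{S2} proves Theorem~\ref{T1}. Section~\ref{S3} analyses particular cases and contains the explicit thick-wire results, Theorems~\ref{T2} and~\ref{T3}. Section~\ref{S4} summarizes the results and their limits. Two appendices contain the calculations for thick wires.

\section{Derivation of the main relation, Eq.~(\ref{main})}\label{S2}

\subsection{A reminder on the isotropic wire with absorption}

The reflection matrix $r$ of the bare wire belongs to $V_N+iV_N$. It is symmetric for $\beta=1$, unconstrained for $\beta=2$ and self-dual for $\beta=4$. A random matrix of this kind is called \emph{isotropic} if its law is invariant under $r\to uru'$, for all unitary $u,u'$ that preserve the constraint. We write the eigenvalues of $rr^\dagger$ as $\lambda_j/(1+\lambda_j)$.

At energy $E+i\eta$, the distribution of $\lambda=\lambda(r)$ depends on the length $L$ of the wire according to \cite{BPB,BC}
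\begin{equation}\label{FP}
l\,\frac{\partial P}{\partial L}=\frac1d\sum_j\frac{\partial}{\partial\lambda_j}\lambda_j(1+\lambda_j)
\Big[J\frac{\partial}{\partial\lambda_j}\frac PJ+\frac{\eta}{\Gamma_0}P\Big],\qquad
J=\prod_{i<j}|\lambda_i-\lambda_j|^\beta .
\end{equation}
The last term describes the damping of $rr^\dagger$ by the factor $e^{-4\eta\,dL/v}$ in a slice of thickness $dL$. This fixes $\Gamma_0$ in (\ref{par}). The stationary solution is $P\propto J\exp(-\eta\sum_j\lambda_j/\Gamma_0)$. We use only the following two properties of the semi-infinite wire, and they may be taken as the definition of the model.
\begin{itemize}
\item $r(z)$ is analytic for $\mathrm{Im}\,z>0$, with $\|r(z)\|<1$.
\item $r(E+i\Gamma)$ is isotropic, and $\lambda(r)$ is distributed as the spectrum of $\gamma/a$.
\end{itemize}
Equivalently, $r$ has a density proportional to $\det(1-rr^\dagger)^{-2d}\exp[-a\tr(1-rr^\dagger)^{-1}]$ on the unit ball. This density is bounded.

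Closing $n$ modes gives the $M\times M$ matrix $r_M=r_{11}+r_{12}(1-r_{22})^{-1}r_{21}$. With $T=\diag(T_c)$ and $q_M=(1-T)^{1/2}$, the scattering matrix is
\[
S=T^{-1/2}(r_M-q_M)(1-q_Mr_M)^{-1}T^{1/2}.
\]
Taking Schur complements, we find
\begin{equation}\label{detS}
|\det S|=\frac{|\det(r-q)|}{|\det(1-qr)|},\qquad q=q_M\oplus1_n .
\end{equation}
The law of $r$ is invariant under $r\to e^{i\phi}r$, and $\det(1-wqr)\ne0$ for $|w|\le1$. Hence the logarithm of the denominator has mean zero, and
\begin{equation}\label{fdef}
f:=\av{\ln|\det S(E+i\Gamma)|^2}=\av{\ln|\det(r-q)|^2}.
\end{equation}
As a function of $q$, the right-hand side is the convolution of a locally integrable function with a bounded, compactly supported density. It is therefore continuous on the closed unit ball. By isotropy it depends only on the singular values of $q$.

For a finite wire, unitarity makes the poles of $S$ the complex conjugates of the zeros of $\det S$ in the upper half-plane. As $L\to\infty$ these zeros converge to those of the limiting function, by Hurwitz's theorem. This defines the resonances of the semi-infinite wire. The Laplacian of $\ln|\det S(z)|^2$ is $4\pi$ times the counting measure of the zeros. Averaging gives $\rho=f''(\Gamma)/4\pi$ in the sense of distributions, so it remains to compute (\ref{fdef}).

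\subsection{A composition law for two isotropic reflectors}

For strict contractions $r,q\in V_N+iV_N$, let $1+\lambda_j(r,q)$ be the eigenvalues of
\begin{equation}\label{cr}
(1-rr^\dagger)^{-1}(1-rq^\dagger)(1-qq^\dagger)^{-1}(1-qr^\dagger).
\end{equation}
Then $\lambda(r,0)=\lambda(r)$. By Hua's identity, the product of the last three factors equals $1-rr^\dagger+(r-q)(1-q^\dagger q)^{-1}(r-q)^\dagger$. Thus $\lambda_j(r,q)\ge0$, and
\begin{equation}\label{prodl}
\prod_j\lambda_j(r,q)=|\det(r-q)|^2\prod_j\big(1+\lambda_j(r)\big)\big(1+\lambda_j(q)\big).
\end{equation}

\begin{lemma}\label{L1}
Let $r$ and $q$ be independent and isotropic. Suppose that $\lambda(r)$ is distributed as the spectrum of $b\gamma$, with $b>0$, and $\lambda(q)$ as the spectrum of a $\Wis_N(B)$ matrix. Then $\lambda(r,q)$ is distributed as the spectrum of
\begin{equation}\label{comp}
(1+B\gamma)(1+b\gamma)-1 .
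\end{equation}
\end{lemma}

We use three standard facts of harmonic analysis on Hermitian symmetric spaces and symmetric cones \cite{FK,BO,Hel}. Let $e_\mu$ be an orthonormal basis of $V_N$, and put $g_{\mu\nu}(X)=\tr(Xe_\mu Xe_\nu)$.

(A) Pass to $Z=i(1+r)(1-r)^{-1}$ and $Z'=i(1+q)(1-q)^{-1}$, and write $\bar Z=Z^\dagger$. The matrix (\ref{cr}) is similar to the cross-ratio
\begin{equation}\label{cr2}
(Z-\bar Z)^{-1}(Z-\bar Z')(Z'-\bar Z')^{-1}(Z'-\bar Z).
\end{equation}
The invariant Laplacian is $\Delta_Z=-\sum_{\mu\nu}g_{\mu\nu}(Z-\bar Z)\,\partial_{Z_\mu}\partial_{\bar Z_\nu}$. On symmetric functions of $\lambda(r,q)$ it acts as the DMPK operator
\[
\mathcal D=\sum_jJ^{-1}\partial_j\lambda_j(1+\lambda_j)J\partial_j .
\]

(B) The polynomials on $V_N$ decompose into subspaces $\mathcal P_\sigma$, labelled by partitions and invariant under all congruences $X\to hXh^\dagger$. The rotation-invariant elements of $\mathcal P_\sigma$ are the multiples of $C_\sigma$. Derivatives and translates of an element of $\mathcal P_\sigma$ lie in $\bigoplus_{\tau\subseteq\sigma}\mathcal P_\tau$. Moreover,
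\[
\sum_jJ^{-1}\partial_j\lambda_j^2J\partial_j\,C_\sigma=\epsilon_\sigma C_\sigma,\qquad
\epsilon_\sigma=\sum_j\sigma_j\big(\sigma_j+1+\beta(N-j)\big).
\]

(C) The symmetric polynomials have a basis of Jacobi polynomials $\varphi_\sigma\in\mathrm{span}\{C_\tau:\tau\subseteq\sigma\}$, with $\varphi_\sigma(0)=1$ and $\mathcal D\varphi_\sigma=\epsilon_\sigma\varphi_\sigma$. They are spherical functions. So for independent isotropic $r$ and $q$,
\[
\av{\varphi_\sigma(\lambda(r,q))}=\av{\varphi_\sigma(\lambda(r))}\av{\varphi_\sigma(\lambda(q))}.
\]

\begin{proof}[Proof of Lemma~\ref{L1}]
For a symmetric polynomial $p$, let $F_p(B,b,\gamma)$ be its value on the spectrum of (\ref{comp}). Writing $p$ in power sums shows that $F_p$ is a polynomial in $B$, $b$ and $\gamma$.

\emph{Step 1: a differential identity.} By (A), $\Delta_Z\,p(\lambda)=(\mathcal Dp)(\lambda)$. Both sides are rational in $Z,\bar Z,Z',\bar Z'$, so the identity persists when these four matrices are treated as independent. Substitute
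\[
\bar Z=\gamma,\qquad Z=\gamma+B^{-1},\qquad \bar Z'=0,\qquad Z'=-b^{-1}.
\]
Then (\ref{cr2}) becomes $(1+B\gamma)(1+b\gamma)$. Since $B=(Z-\bar Z)^{-1}$,
\[
\partial_{Z_\mu}=-\sum_\nu g_{\mu\nu}(B)\partial_{B_\nu},\qquad
\partial_{\bar Z_\mu}=\partial_{\gamma_\mu}+\sum_\nu g_{\mu\nu}(B)\partial_{B_\nu}.
\]
The matrices $g(B)$ and $g(B^{-1})$ are mutually inverse. Therefore
\begin{equation}\label{id}
\Big[\sum_{\mu\nu}\partial_{B_\mu}g_{\mu\nu}(B)\partial_{B_\nu}+\sum_\mu\partial_{\gamma_\mu}\partial_{B_\mu}\Big]F_p=F_{\mathcal Dp}.
\end{equation}
This is an identity between polynomials, so it holds at $b=0$ too.

\emph{Step 2: averaging over $\gamma$.} Integrate (\ref{id}) against $e^{-\tr\gamma}$ over the positive cone, and integrate the second term by parts. At a regular boundary point, $\gamma u=0$ for some vector $u$, and the normal direction is $uu^\dagger$. The boundary flux is thus proportional to the derivative of $F_p$ with respect to $B$ in the direction $uu^\dagger$. It vanishes, because $F_p$ depends on $B$ only through $B\gamma$, and $uu^\dagger\gamma=0$.

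The average $\av{F_p}$ is a rotation-invariant function of $B$. In terms of the eigenvalues $B_j$ we obtain
\begin{equation}\label{intertw}
\mathcal L\av{F_p}=\av{F_{\mathcal Dp}},\qquad
\mathcal L=\sum_j\big[J^{-1}\partial_jB_j^2J\partial_j+\partial_j\big].
\end{equation}

\emph{Step 3: factorization.} Put $w_\sigma(B,b)=\av{F_{\varphi_\sigma}}$, so that $\mathcal Lw_\sigma=\epsilon_\sigma w_\sigma$. The matrix (\ref{comp}) is similar to
\begin{equation}\label{herm}
b\gamma+U^{1/2}BU^{1/2},\qquad U=\gamma+b\gamma^2 .
\end{equation}
By (B) and (C), $w_\sigma(\cdot,b)$ therefore lies in the span of the $C_\tau$ with $\tau\subseteq\sigma$. On this span $\mathcal L$ is triangular, with diagonal entries $\epsilon_\tau$, and $\epsilon_\tau<\epsilon_\sigma$ for $\tau\ne\sigma$. So the eigenspace belonging to $\epsilon_\sigma$ is one-dimensional. It contains $w_\sigma(\cdot,0)$, and $w_\sigma(0,0)=1$. Hence
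\[
w_\sigma(B,b)=w_\sigma(0,b)\,w_\sigma(B,0)=\av{\varphi_\sigma(\lambda(r))}\av{\varphi_\sigma(\lambda(q))}.
\]
By (C), the right-hand side equals $\av{\varphi_\sigma(\lambda(r,q))}$. The two laws in the lemma thus have the same symmetric moments.

\emph{Step 4: moments determine the law.} The eigenvalues of (\ref{herm}) are non-negative and bounded by a constant times $(1+\tr\gamma)^2$. Their square roots, given random signs and a random order, form a vector with a finite exponential moment. The law of such a vector is determined by its moments.
\end{proof}

The operator $\mathcal L$ is familiar from other problems. It is of the type that governs the matrix Dufresne and Matsumoto--Yor identities \cite{RV,OC}, and its polynomial eigenfunctions are multivariable Bessel polynomials \cite{Hal}. Lemma~\ref{L1} can be read as a product formula for them.

\subsection{Derivation of Eq.~(\ref{main})}

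\emph{A random barrier.} Apply Lemma~\ref{L1} with $b=1/a$. The determinant of (\ref{comp}) is $a^{-N}\det\gamma\,\det(1+B(a+\gamma))$. Taking the mean logarithm of (\ref{prodl}) gives
\begin{equation}\label{rb}
\av{\ln|\det(r-q)|^2}_{r,q}=\av{\ln\frac{\det\gamma}{\det(a+\gamma)}+\ln\frac{\det(B^{-1}+a+\gamma)}{\det(B^{-1}+\gamma)}}.
\end{equation}

\emph{Closing $n$ modes.} Take $B=B_M\oplus t1_n$ and let $t\to\infty$. Recall that $\gamma^\sharp$ has the law $\Wis_M(1)$. On the left of (\ref{rb}), $\lambda(q)^{-1}$ is distributed as the spectrum of $B^{-1/2}\gamma^{-1}B^{-1/2}$. This matrix tends to $(B_M^{1/2}\gamma^\sharp B_M^{1/2})^{-1}\oplus0$. So $n$ singular values of $q$ tend to $1$, and the others tend to $[\Lambda_c/(1+\Lambda_c)]^{1/2}$, where $\Lambda_c$ are the eigenvalues of a $\Wis_M(B_M)$ matrix.

Regard $f$ as a function $f(\Lambda)$ of the eigenvalues of a positive matrix $\Lambda\in V_M$, with $T_c=1/(1+\Lambda_c)$. By the continuity noted after (\ref{fdef}), the left-hand side of (\ref{rb}) tends to the mean of $f(\Lambda)$ over $\Wis_M(B_M)$.

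On the right, the second logarithm lies between $0$ and $\ln\det(1+a\gamma^{-1})$, so dominated convergence applies. Using $\det X=\det X_{22}\det X^\sharp$, we get
\[
\av{f(\Lambda)}_\Lambda=\av{\ln\det\gamma^\sharp-\ln\det\zeta+\ln\det(1+B_M\zeta)-\ln\det(1+B_M\gamma^\sharp)}.
\]
The mean of the last logarithm is $\av{\ln\det(1+\Lambda)}_\Lambda$. Thus, for every positive $B_M$,
\begin{equation}\label{lap}
\big\langle f(\Lambda)+\ln\det(1+\Lambda)-c_M+\av{\ln\det\zeta}\big\rangle_{\Lambda\sim\Wis_M(B_M)}=\av{\ln\det(1+B_M\zeta)}.
\end{equation}

\emph{Undoing the average over barriers.} We need one property of the function (\ref{Edef}).

\begin{lemma}\label{L2}
We have $0\le\cE(X)\le\tr X$. If $X$ has the law $\Wis_M(\Sigma)$, then $\av{\cE(X)}=\ln\det(1+\Sigma)$.
\end{lemma}

\begin{proof}
The bound follows from $C_\sigma\ge0$ and $0\le H_\sigma\le|\sigma|$. Put
\[
\delta=1+\tfrac\beta2(M-1),\qquad Y=\Sigma(1+\Sigma)^{-1},\qquad (s)_\sigma=\prod_j\big(s-\tfrac\beta2(j-1)\big)_{\sigma_j}.
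\]
The gamma integral and the binomial series for zonal polynomials \cite{FK} read
\[
\av{e^{-\tr X}C_\sigma(X)}=\frac{(\delta)_\sigma C_\sigma(Y)}{\det(1+\Sigma)^{\delta}},\qquad
\sum_\sigma(s)_\sigma\frac{C_\sigma(Y)}{|\sigma|!}=\det(1+\Sigma)^{s}.
\]
Now $H_\sigma=\partial_s\ln(s)_\sigma$ at $s=\delta$. Differentiating the series at $s=\delta$ gives the claim. All terms are non-negative, so summation and averaging commute.
\end{proof}

For fixed $\zeta$, the matrix $\zeta^{1/2}\Lambda\zeta^{1/2}$ has the law $\Wis_M(\zeta^{1/2}B_M\zeta^{1/2})$. By Lemma~\ref{L2}, the right-hand side of (\ref{lap}) is therefore the $\Wis_M(B_M)$ mean of $\av{\cE(\zeta^{1/2}\Lambda\zeta^{1/2})}_\zeta$. This function of $\Lambda$ is continuous and grows at most linearly, because $\av{\tr\zeta}<\infty$. The function averaged on the left of (\ref{lap}) has the same two properties.

A Wishart mean is, up to normalization, a Laplace transform in $B_M^{-1}$. The two functions therefore coincide for $\Lambda>0$, and by continuity for $\Lambda\ge0$. Since $\ln\det(1+\Lambda)=-\sum_c\ln T_c$, this is Eq.~(\ref{main}).

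At $\Lambda=0$ we have $\cE=0$ and $\det\zeta=\det(a+\gamma)/\det(a+\gamma_{22})$, which gives (\ref{perf}). This proves Theorem~\ref{T1}.\qed

As a check, setting $a=0$ in (\ref{main}) and using Lemma~\ref{L2} gives $f=0$ for all $T_c$, as unitarity requires.

\section{Analysis of the resonance density in particular cases}\label{S3}

\subsection{Perfect coupling, any number of modes}

The eigenvalues of $\gamma_{22}$ form the Laguerre ensemble
\begin{equation}\label{lag}
P(x_1,\dots,x_n)\propto\prod_{i<j}|x_i-x_j|^\beta\prod_jx_j^{\beta M/2}e^{-x_j},
\end{equation}
and those of $\gamma$ form the same ensemble with $M=0$. So (\ref{perf}) involves only the one-point densities of two classical ensembles. For $N=1$, the case treated in \cite{FM,F26a}, it gives $4\pi\Gamma_0^2\rho=1/a-e^aE_1(a)$.

Let $\Xi(x)$ be the mean number of eigenvalues of $\gamma$ below $x$, minus the same mean for $\gamma_{22}$. Interlacing gives $0\le\Xi\le M$, and (\ref{perf}) becomes
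\begin{equation}\label{shift}
\rho(\Gamma)=\frac1{2\pi\Gamma_0^2}\int_0^\infty\frac{\Xi(x)\,dx}{(a+x)^3}.
\end{equation}
Hence $\rho$ is completely monotone, and $\rho(\Gamma)\le M/4\pi\Gamma^2$ for all $\Gamma$. Since $\Xi(\infty)=M$, the bound is attained as $\Gamma\to\infty$. The smallest eigenvalue of $\gamma$ is exponential with rate $N$, so $\Xi(x)\simeq Nx$ at small $x$. This gives $\rho\simeq N/4\pi\Gamma_0\Gamma$ as $\Gamma\to0$.

The tail $M/4\pi\Gamma^2$ is the one expected from the Moldauer--Simonius relation \cite{KO25}, whereas the wire solution of FST has the tail $M/8\pi\Gamma^2$. The two are connected at the ballistic scale. Let $N\to\infty$ with $M$ and $u=\Gamma l/v$ fixed. By rotation invariance and the Marchenko--Pastur law, $\zeta/a$ tends in probability to the scalar $(1+\sqrt{1+1/u})/2$. Its logarithm is uniformly integrable, because $\zeta\ge a$ and $\av{\tr\zeta}\le M(a+d)$. By the bound in (\ref{shift}), the derivatives of $f$ converge as well. In all three classes the limit is
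\begin{equation}\label{ball}
\rho(\Gamma)=\frac{M}{8\pi\Gamma^2}\Big[1+\frac{\sqrt u\,(1+2u)}{2(1+u)^{3/2}}\Big].
\end{equation}
The bracket rises from $1$ at $u\ll1$ to $2$ at $u\gg1$.

\subsection{Thick wires: perfect coupling, any number of channels}

The regime of the $\sigma$-model \cite{BF} is $N\to\infty$ at fixed $M$ and fixed
\begin{equation}
\kappa^2=\frac{8Na}{\beta}\simeq\frac{8\Gamma}{\Delta_\xi},\qquad
\Delta_\xi=\frac{D}{\xi^2},\quad D=\frac{vl}2,\quad \xi=Nl .
\end{equation}
This is the variable $\kappa$ of FST. We keep the same $\xi$ in all three classes. Following their notation, we write
\begin{equation}\label{OR}
\rho=\frac{8}{\pi\Delta_\xi^2}R(\kappa),\qquad
R=-\frac1\kappa\frac{\partial\cO}{\partial\kappa},\qquad
\cO=-\frac{\partial f}{\partial\kappa^2}.
\end{equation}
In their normalization the density is $(2\Delta/\pi\Delta_\xi)^2R$. Let
\[
A_\nu(k)=I_\nu(k)K_\nu(k)+I_{\nu+1}(k)K_{\nu-1}(k).
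\]

\begin{theorem}\label{T2}
For $M$ perfectly coupled channels, $\cO$ converges with all its derivatives to $G_0(\kappa)-G_M(\kappa)$, where
\begin{equation}\label{G}
G_M(\kappa)=
\begin{cases}
\displaystyle\frac12A_{M+1}(\kappa)+\frac{I_{M+1}(\kappa)}{2\kappa}\int_\kappa^\infty K_{M+1}(t)\,dt,&\beta=1,\\[3mm]
\displaystyle\frac12A_M(\kappa),&\beta=2,\\[3mm]
\displaystyle A_{2M-1}(2\kappa)-\frac{K_{2M-1}(2\kappa)}{2\kappa}\int_0^{2\kappa}I_{2M-1}(t)\,dt,&\beta=4.
\end{cases}
\end{equation}
For $\beta=4$ and $M=0$ the last integral stands for $1+I_0(2\kappa)$.
\end{theorem}

\begin{proof}
Rescale the eigenvalues in (\ref{lag}) as $s_j^2=8Nx_j/\beta$. By Theorem~\ref{T1}, $\cO$ is the value of $\langle\sum_j(s_j^2+\kappa^2)^{-1}\rangle$ at index $0$ minus its value at index $M$. The mean density of the $s_j$ has the known hard-edge limit \cite{FNH,VW}
\[
\begin{cases}
h_{M+1}(s)+\frac12J_{M+1}(s)\int_s^\infty J_{M+1},&\beta=1,\\[1mm]
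h_M(s),&\beta=2,\\[1mm]
h_{\mu}(2s)-\frac12J_{\mu}(2s)\int_0^{2s}J_{\mu},\qquad \mu=2M-1,&\beta=4,
\end{cases}
\]
where $h_\nu(s)=s\int_0^1J_\nu(ts)^2\,t\,dt$. For $\beta=4$, $M=0$, which is class DIII \cite{Iv}, the formula is understood as its limit $\mu\downarrow-1$.

By the bound (\ref{tail}) of \ref{AppA}, the points $s_j>k$ contribute at most $2/k$ to the resolvent, uniformly in $N$. So the resolvents converge to the integrals of these densities against $(s^2+\kappa^2)^{-1}$. They are analytic and locally uniformly bounded for $\mathrm{Re}\,\kappa^2>0$, so their derivatives converge too.

Write $\int_0^sJ_\nu=s\int_0^1J_\nu(ts)\,dt$ and $\int_s^\infty J_\nu=s\int_1^\infty J_\nu(ts)\,dt$. Then use formula 6.541.1 of \cite{GR},
\[
\int_0^\infty\frac{J_\nu(t_1s)J_\nu(t_2s)\,s\,ds}{s^2+k^2}=I_\nu(t_1k)K_\nu(t_2k),\qquad t_1\le t_2 ,
\]
together with $\int_0^1I_\nu(tk)K_\nu(tk)\,t\,dt=A_\nu(k)/2$. This gives (\ref{G}). As $\mu\downarrow-1$, $\int_0^kI_\mu$ tends to $1+I_0(k)$.
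\end{proof}

The functions $G_M$ are known in another context, as quenched chiral condensates of the chiral ensembles \cite{DOTV,DEHN}. Theorem~\ref{T2} thus says that opening $M$ channels acts as a shift of the topological index of the chiral ensemble.

For $\beta=2$, the Bessel recurrences give $A_j-A_{j+1}=2K_jI_{j+1}/\kappa$. Hence
\[
\cO=\frac1\kappa\sum_{j=0}^{M-1}K_j(\kappa)I_{j+1}(\kappa).
\]
This is the perfect-coupling formula of FST, including its prefactor. For one channel in the other two classes, Theorem~\ref{T2} gives
\begin{align}
\beta=1:&\quad \cO=\frac1{2\kappa}\Big[I_1(\kappa)K_0(\kappa)+I_2(\kappa)\int_\kappa^\infty K_0(t)\,dt\Big],\label{O1}\\
\beta=4:&\quad \cO=\frac{1-2\kappa K_1(2\kappa)}{2\kappa^2},\qquad R=\frac1{\kappa^4}-\frac{2K_2(2\kappa)}{\kappa^2}.\label{O4}
\end{align}

The asymptotic regimes follow from the standard expansions of Bessel functions. At small $\kappa$, $G_0\simeq-(\beta/4)\ln\kappa$, while $G_M(0)=1/4M$ for $M\ge1$. At large $\kappa$, with $\vartheta=2/\beta-1$,
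\[
G_M=\frac1{2\kappa}-\frac{2M+\vartheta}{4\kappa^2}+\frac{M^2+2\vartheta M+\mathrm{const}}{4\kappa^3}+\dots,
\]
where the constant does not depend on $M$. Therefore
\begin{equation}\label{asy}
R\simeq
\begin{cases}
\displaystyle\frac{\beta}{4\kappa^2},&\kappa\to0,\\[3mm]
\displaystyle\frac1{2\kappa^3}-\frac{\vartheta}{2\kappa^4},&M\to\infty\text{ first, then }\kappa\gg1,\\[3mm]
\displaystyle\frac M{\kappa^4}-\frac{3M(M+2\vartheta)}{4\kappa^5},&\kappa\to\infty\text{ at fixed }M.
\end{cases}
\end{equation}
These are the laws $\Gamma^{-1}$, $\Gamma^{-3/2}$ and $\Gamma^{-2}$. The amplitude of the first is proportional to $\beta$, as is the localization length. The leading terms of the other two do not depend on the symmetry. The terms containing $\vartheta$ are their weak localization ($\beta=1$) and antilocalization ($\beta=4$) corrections.

\subsection{Thick wires: one channel of arbitrary transparency}

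For $M=1$ and $T<1$ we have $c_1=-C$, and Theorem~\ref{T1} becomes
\begin{equation}\label{f1}
f=\ln(1-T)+\av{E_1(\Lambda\zeta)}=\ln(1-T)+\int_\Lambda^\infty\av{e^{-x\zeta}}\frac{dx}x .
\end{equation}
Here $1/\zeta$ is a diagonal element of $(a+\gamma)^{-1}$. Its limiting law is found in \ref{AppA}, and the integral is done in \ref{AppB}. The result is as follows.

\begin{theorem}\label{T3}
For $M=1$ and $0<T<1$, $f$ converges as $N\to\infty$ at fixed $\kappa$. For the limit, with $y=T^{-1/2}$,
\begin{equation}\label{OT}
\cO=
\begin{cases}
\displaystyle\frac1{2\kappa}\int_0^\infty\big[I_1(\kappa)\cosh\theta+I_2(\kappa)\big]\frac{e^{-\kappa(\cosh\theta+h)/2}}{h}\,d\theta,&\beta=1,\\[3mm]
\displaystyle\frac1\kappa I_1(\kappa)K_0(\kappa y),&\beta=2,\\[3mm]
\displaystyle\frac1\kappa\Big[I_1(2\kappa)K_0(2\kappa y)+y\big(I_0(2\kappa)-1\big)K_1(2\kappa y)\Big],&\beta=4,
\end{cases}
\end{equation}
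where $h=(\sinh^2\theta+1/T)^{1/2}$.
\end{theorem}

Since $f$ is convex in $\Gamma$, the rescaled densities converge weakly to the density (\ref{OR}). The line $\beta=2$ is the single-channel formula of FST. As $T\to1$, the other two lines reduce to (\ref{O1}) and (\ref{O4}). This is a nontrivial check, because (\ref{OT}) is derived using only $G_0$, while (\ref{O1}) and (\ref{O4}) also involve $G_1$.

For a tunnel contact, let $T\to0$ with $p=\kappa/\sqrt T$ fixed. Then
\begin{equation}
\cO\to\tfrac14E_1(p/2),\qquad \tfrac12K_0(p),\qquad K_0(2p)+pK_1(2p)
\end{equation}
for $\beta=1,2,4$ respectively.

\section{Conclusions and discussion}\label{S4}

\subsection{Main results}

\begin{enumerate}
\item \emph{General case.} Equation~(\ref{main}) gives the resonance density of a semi-infinite isotropic wire for all three Dyson classes, all $N$ and $M$, and unequal transparencies. The wire enters only through the Schur complement of $a+\gamma$.
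\item \emph{Perfect coupling.} The density is the difference (\ref{perf}) of two Laguerre averages. It is completely monotone and bounded by $M/4\pi\Gamma^2$. The $\Gamma^{-2}$ law found in \cite{FST} doubles its amplitude at the ballistic scale, Eq.~(\ref{ball}).
\item \emph{Thick wires.} Equations~(\ref{G}) and (\ref{OT}) are the orthogonal and symplectic counterparts of the FST solution, for any number of perfect channels and for one channel of any transparency. They cover the whole crossover from localized to diffusive decay.
\end{enumerate}

\subsection{Scope and open questions}

The results are exact for the isotropic model, whose stationary law we took from \cite{BPB,BC}. Their use for other microscopic wires rests on the usual universality of the DMPK description. In particular, the shape of the ballistic crossover (\ref{ball}) should be expected to depend on the model. For $\beta=4$ we considered only wires without a topologically protected channel.

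For several imperfect channels, Eq.~(\ref{main}) remains a finite-dimensional average. We have not reduced it to Bessel functions, so our comparison with \cite{FST} covers only the two families of Theorems~\ref{T2} and~\ref{T3}. A second open problem is a wire of finite length with $\beta=1$ or $4$. There the reflection eigenvalues no longer follow a Wishart law, and Lemma~\ref{L1} does not apply directly.

\appendix

\section{Loop equations and the limiting law of $\zeta$}\label{AppA}

\subsection{A uniform bound}

For the ensemble (\ref{lag}) and $z>0$, put $w=\sum_j(x_j+z)^{-1}$ and $w_2=\sum_j(x_j+z)^{-2}$. The integral of $\sum_j\partial_j[x_jP/(x_j+z)]$ vanishes. This gives
\begin{equation}\label{loop}
z\av{\tfrac\beta2w^2+(1-\tfrac\beta2)w_2}+(z+\tfrac\beta2M)\av w=n .
\end{equation}
Since $0\le w_2\le w^2$, the first average is at least $\av w^2/2$. Thus $\av w\le\sqrt{2N/z}$. In terms of $s_j^2=8Nx_j/\beta$, this implies
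\begin{equation}\label{tail}
\Big\langle\sum_j(s_j^2+k^2)^{-1}\Big\rangle\le1/k .
\end{equation}

\subsection{One channel}

Now let $x_j$ be the eigenvalues of $\gamma$. Let $\chi_j$ be independent gamma variables of shape $\beta/2$, and put $\omega=\sum_j\chi_j/(s_j^2+\kappa^2)$. The eigenvectors of $\gamma$ are Haar distributed, so $1/\zeta$ has the law of $(8N/\beta)\,\omega/\sum_j\chi_j$. This ratio is independent of $\sum_j\chi_j$. Hence each moment of $1/\zeta$ is asymptotic to the same moment of $16\omega/\beta^2$.

With $z_1=\kappa^2$ and $z_2=p^2=z_1+t$, define
\[
\Pi=\av{e^{-t\omega}}=\Big\langle\prod_j\Big(\frac{s_j^2+z_1}{s_j^2+z_2}\Big)^{\beta/2}\Big\rangle .
\]
Repeat the integration by parts that led to (\ref{loop}), at the point corresponding to $z_2$ and with this product inserted. The result is an equation of Kaneko's type \cite{Kan}:
\begin{equation}\label{pdeN}
(z_1\partial_1+z_2\partial_2)\Pi=(z_2-z_1)\Big[\frac2\beta z_2\partial_2^2+\partial_2-\frac\beta8-\frac{z_2}{4N}\partial_2\Big]\Pi .
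\end{equation}

Expand $\Pi=\sum_k\pi_k(z_1)t^k$. For $k\ge1$, the coefficient of $t^k$ in (\ref{pdeN}) contains $\pi_{k+1}$ with the non-zero factor $2k(k+1)z_1/\beta$. It therefore expresses $\pi_{k+1}$ through $\pi_k$, $\pi_k'$ and $\pi_{k-1}$. We have $\pi_0=1$. By the proof of Theorem~\ref{T2}, $\pi_1\to-\beta G_0/2$ together with all its derivatives. So every $\pi_k$ converges, and the limits form the unique power-series solution of
\begin{gather}
(\kappa\partial_\kappa+p\partial_p)\Pi=\frac{p^2-\kappa^2}{\beta}\Big[\partial_p^2+\frac{\beta-1}{p}\partial_p-\frac{\beta^2}4\Big]\Pi,\label{pde}\\
\Pi=1,\qquad -\frac{\partial\Pi}{\partial p^2}=\frac\beta2G_0(\kappa)\qquad\text{at }p=\kappa .\label{ic}
\end{gather}

From here on, $I_\nu$ has argument $\kappa$ for $\beta=1,2$ and argument $2\kappa$ for $\beta=4$. With $m=(\kappa+p)/2$, the solution is
\begin{equation}\label{Pi}
\Pi=
\begin{cases}
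m\big[I_1K_0(m)+I_0K_1(m)\big],&\beta=1,\\[1mm]
\kappa I_1K_0(p)+I_0\,pK_1(p),&\beta=2,\\[1mm]
(I_0+1)\,pK_1(2p)+2\kappa I_1K_0(2p)+\kappa^2(I_0-1)K_1(2p)/p,&\beta=4 .
\end{cases}
\end{equation}
The second line is the zero mode of \cite{SO}. The other two are modelled on the orthogonal and symplectic zero modes of \cite{KO17}. We claim no novelty for these functions, and verify them directly.

By the Bessel recurrences, both sides of (\ref{pde}) equal $\kappa^2-p^2$ times
\[
\tfrac14\big[I_0K_0(m)+I_1K_1(m)\big],\qquad I_0K_0(p),\qquad
2(I_0+1)K_0(2p)+\frac{2\kappa}{p}I_1K_1(2p)
\]
for $\beta=1,2,4$ respectively. The first condition in (\ref{ic}) is the Wronskian identity. The second follows from (\ref{G}), written in the form
\[
G_0=\frac{A_0(\kappa)}2-\frac{I_1K_0(\kappa)}{2\kappa},\qquad \frac{A_0(\kappa)}2,\qquad
A_0(2\kappa)+\frac{(I_0-1)K_1(2\kappa)}{2\kappa}.
\]

The function (\ref{Pi}) is analytic at $t=0$, so the method of moments applies. Thus $1/\zeta$ converges in law, and with all moments, to $16\omega/\beta^2$, where $\omega$ now has the Laplace transform (\ref{Pi}). Since $0\le E_1(\Lambda\zeta)\le1/\Lambda\zeta$, the average in (\ref{f1}) converges as well.

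\section{Evaluation of the single-channel integrals}\label{AppB}

Put $\Phi(x)=\langle e^{-x\beta^2/16\omega}\rangle$ for the limiting $\omega$. By (\ref{f1}) and (\ref{OR}),
\begin{equation}\label{OPhi}
\cO=-\frac1{2\kappa}\int_\Lambda^\infty\partial_\kappa\Phi(x)\,\frac{dx}{x}.
\end{equation}
To pass from $\Pi$ to $\Phi$, we write (\ref{Pi}) as a Laplace integral over $\omega$ and replace $e^{-t\omega}$ by $e^{-x\beta^2/16\omega}$.

\subsection{$\beta=2$ and $\beta=4$}

We use
\[
\int_0^\infty\omega^{\nu-1}e^{-p^2\omega-\alpha^2/\omega}\,d\omega=2(\alpha/p)^\nu K_\nu(2\alpha p),\qquad \alpha=\beta/4 .
\]
The replacement sends $p^{-\nu}K_\nu(\beta p/2)$ to $(y/\kappa)^\nu K_\nu(\beta\kappa y/2)$, where $y=\sqrt{1+x}$.

For $\beta=2$, with $K_\nu=K_\nu(\kappa y)$, this gives
\[
\Phi=\kappa I_1K_0+\frac\kappa yI_0K_1,\qquad \partial_\kappa\Phi=-\frac{\kappa x}{y}I_1K_1 .
\]
For $\beta=4$, with $K_\nu=K_\nu(2\kappa y)$, it gives
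\begin{gather*}
\Phi=\frac\kappa y(I_0+1)K_1+2\kappa I_1K_0+\kappa y(I_0-1)K_1,\\
\partial_\kappa\Phi=-2\kappa x\Big[\frac{I_1K_1}y+(I_0-1)K_0\Big].
\end{gather*}
In both cases the factor $x$ cancels in (\ref{OPhi}). Integrating with $dx=2y\,dy$ from $y=T^{-1/2}$ gives the last two lines of (\ref{OT}).

\subsection{$\beta=1$}

Let $c=\cosh\theta$, and let a prime denote $\partial_c$. All integrals over $\theta$ run from $0$ to $\infty$. The integral representations of $K_0$ and $K_1$ give
\[
\Pi=-\int(I_1+cI_0)\big(e^{-c(\kappa+p)/2}\big)'\,d\theta,\qquad
e^{-cp/2}=\frac{c}{4\sqrt\pi}\int_0^\infty e^{-p^2\omega-c^2/16\omega}\frac{d\omega}{\omega^{3/2}} .
\]
The replacement sends $e^{-cp/2}$ to $(c/h)e^{-\kappa h/2}$, where $h=\sqrt{c^2+x}$. Therefore
\[
\Phi=-\int(I_1+cI_0)\,\psi'\,d\theta,\qquad \psi=\frac{cg}{h},\qquad g=e^{-\kappa(c+h)/2}.
\]
Direct differentiation gives
\[
g'=-\tfrac\kappa2(g+\psi),\qquad \partial_\kappa\psi=-\tfrac c2(g+\psi),\qquad
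x\,\partial_x(g/h)=\tfrac12(g-\psi)' .
\]
In addition, $\int(c^2F'+cF)\,d\theta=\int F'\,d\theta$ for $F=g$ and $F=\psi$, because the difference is the integral of $\partial_\theta(F\sinh\theta)$.

We now compute
\[
\partial_\kappa\Phi=\int\Big\{-\Big(I_0-\frac{I_1}\kappa+cI_1\Big)\psi'+\frac12(I_1+cI_0)\big[c(g+\psi)\big]'\Big\}\,d\theta .
\]
By the last integral identity, the coefficient of $I_0$ may be replaced by $(g-\psi)'/2$. By the formula for $g'$, the coefficient of $I_1$ equals $(c-2/\kappa)(g-\psi)'/2$. Since $I_2=I_0-2I_1/\kappa$, we obtain
\[
\partial_\kappa\Phi=x\,\partial_x\int(I_2+cI_1)\,\frac gh\,d\theta .
\]
Substituting this into (\ref{OPhi}) gives the first line of (\ref{OT}). This completes the proof of Theorem~\ref{T3}.

\end{document}
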